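\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1}}

\begin{document}

\title{Quadrisecants of wild knots and links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an arc in $\R^3$ is tame unless some line meets it in four
separate places. It follows that every non-trivial knot or link has a
quadrisecant, with no tameness hypothesis, and that every wild arc has
infinitely many, as conjectured by Kuperberg. An example shows that all
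the quadrisecants of a wild arc can lie on one line.
\end{abstract}

\maketitle

\section{Introduction}

A knotted curve has to double back on itself, so one expects some straight
line to hit it many times. Pannwitz \cite{Pannwitz}, and later Morton and
Mond \cite{MM}, found four collinear points on any non-trivial knot in
general position. The strongest existence theorems of this kind known to
us are the following:

\begin{theorem}[Kuperberg \cite{Kuperberg}]\label{tame}
A non-trivial tame link in $\R^3$ contains four collinear points, no two
of which are joined by a line segment lying in the link.
\end{theorem}

\begin{theorem}[Denne \cite{Denne}]\label{denne}
A non-trivial tame knot in $\R^3$ contains points $a,b,c,d$ which lie in
this order on a line and in the cyclic order $a,c,b,d$ on the knot.
\end{theorem}

(For counting results and applications, see \cite{BCSS} and the survey
\cite{Survey}.) Both proofs approximate the curve by generic ones and use
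tameness to keep the four points from merging in the limit. Kuperberg
closed his paper with the conjecture that every wild arc has infinitely
many quadrisecants. We prove this conjecture and remove the tameness
hypothesis from Theorem~\ref{tame}:

\begin{theorem}\label{links}
Every non-trivial link in $\R^3$, tame or wild, contains four collinear
points, no two of which are joined by a line segment lying in the link.
\end{theorem}

\begin{theorem}\label{arcs}
An arc in $\R^3$ whose intersection with every line has at most three
components is tame.
\end{theorem}

Here an \emph{arc} is any homeomorphic image of $[0,1]$, and a \emph{link}
is any finite union of disjoint topological circles. An arc or link is
\emph{tame} if a homeomorphism of $\R^3$ makes it polygonal, and a link is
\emph{trivial} if a homeomorphism makes it planar. A \emph{wild point} is a
point where the curve is not locally tame; by Bing and Moise
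\cite{Bing,Moise}, every wild arc or link has one. No regularity is
assumed. The curve may be wild at every point, and its complement may have
abelian fundamental group.

\begin{definition}
A \emph{quadrisecant} of a set $L$ consists of four collinear points of
$L$. It is \emph{proper} if they lie in four different components of the
intersection of $L$ with their line.
\end{definition}

\begin{corollary}\label{many}
Every neighborhood of a wild point of an arc or link contains a proper
quadrisecant. In particular, every wild arc has infinitely many proper
quadrisecants.
\end{corollary}

As in \cite{Kuperberg}, we count quadrisecants and not the lines that carry
them. This is unavoidable: Theorem~\ref{example} gives a wild arc that only
one line meets in more than three points.

The proof grows out of an easy argument for a weaker statement:

\begin{theorem}
Every wild arc $K$ has three collinear points.
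\end{theorem}

\begin{proof}
Otherwise, for each $p\in K$, radial projection from $p$ is injective on
$K-p$. A subarc missing $p$ is then the graph of a function over an arc in
$S^2$, and is tame by the Schoenflies theorem. Two choices of $p$ show that
$K$ has no wild point.
\end{proof}

If we exclude only quadrisecants, the projection from $p$ may have double
points. When all of them can be pulled apart, we argue much as above. When
one cannot, the lines joining its two strands sweep out a neighborhood of
$p$ with non-zero degree, and each of them can meet $K$ near $p$ only once.
We show that such a family of lines forces the local fundamental group of
the complement to be abelian. We never approximate $K$ by generic curves.

\section{Local fundamental groups}

This section collects the known results that we use. Let $K$ be an arc in
$\R^3$. Balls are round and open. Homology has rational coefficients unless
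others are shown, and $b_1$ is the first Betti number.

\begin{definition}
If $O\subset U$ are connected open sets, the \emph{group of $O$ in $U$} is
the image of $\pi_1(O-K)$ in $\pi_1(U-K)$. The arc $K$ is \emph{abelian at
$p$ in $U$} if some neighborhood of $p$ has abelian group in $U$. It is
\emph{1-ALG} at $p$ if this holds for every ball $U$ containing $p$.
\end{definition}

\begin{theorem}[McMillan \cite{McMillan}, Cannon \cite{Cannon}; see also
\cite{Detmer,Nicholson}]\label{alg}
An arc in $\R^3$ which is 1-ALG at each of its points is tame.
\end{theorem}

For a ball $O$, duality gives $H_1(O-K;\Z)\cong H^1_c(K\cap O;\Z)$. This
group has one generator, a \emph{meridian}, for each component of $K\cap O$
which is an open arc. A small neighborhood of $p$ meets only one component,
so its complement contributes a cyclic subgroup of $H_1(O-K;\Z)$. Hence our
definition agrees with the usual one, that small null-homologous loops
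contract in small sets. For the same reason, if $K$ is abelian at $p$ in
$U$, then $p$ has a \emph{cyclic neighborhood}: one whose connected open
subsets meeting $K$ all have the same cyclic group in $U$.

By Scott's theorem \cite{Scott}, a 3-manifold with finitely generated
fundamental group has a \emph{core}, a compact submanifold whose inclusion
is an isomorphism on $\pi_1$. In the orientable case the total genus of the
boundary of the core is at most $b_1$. A group is \emph{locally indicable}
if each non-trivial finitely generated subgroup has $b_1>0$. Such a group
is torsion-free. The next lemma is standard; compare \cite{Howie}.

\begin{lemma}\label{aspherical}
If $U$ is a ball not containing $K$, then $\pi_2(U-K)=0$ and $\pi_1(U-K)$
is locally indicable.
\end{lemma}

\begin{proof}
A polyhedral sphere in $U-K$ bounds a cell in $U$, which misses $K$ because
$K$ is connected. So $\pi_2=0$ by the sphere theorem \cite{Papa}. Take a
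core of the cover given by a non-trivial finitely generated subgroup. If
its boundary consisted of spheres, each would bound a compact simply
connected region outside the core, and the cover would be compact. It is
not, so $b_1>0$.
\end{proof}

Modules are left modules, and we identify $H^1$ of a group with derivations
modulo inner derivations.

\begin{theorem}[Strebel \cite{Strebel}, Howie and Schneebeli \cite{HS}]
\label{strebel}
Let $G$ be locally indicable. A homomorphism of projective $\Q G$-modules
is injective if it becomes injective after applying $\Q\otimes_{\Q G}-$.
\end{theorem}

\begin{theorem}[Dicks and Dunwoody {\cite[\S5]{DD}}]\label{tree}
Let $H$ be a torsion-free group, $M$ a projective $\Q H$-module, and
$v:H\to M$ a derivation. Then $H$ acts on a tree with trivial edge
stabilizers so that $v$ is inner on each vertex stabilizer.
\end{theorem}

Finally, let $f:Y\to X$ be a proper map of oriented 3-manifolds, with $X$
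connected, and let $\Lambda$ be a local system on $X$. Poincar\'e--Lefschetz
duality and the push-forward of locally finite 2-cycles define the
\emph{transfer}
\[
f_!:H^1(Y,\partial Y;f^*\Lambda)\to H^1(X,\partial X;\Lambda).
\]
It is natural in $\Lambda$ and commutes with restriction to an open subset
of $X$ and its preimage. If $f^{-1}(\partial X)=\partial Y$, then $f$ has a
degree $d$, and $f_!f^*=d$.

\section{Crossings and walls}

The idea of viewing a curve from one of its own points comes from
\cite{Pannwitz,MM,Kuperberg}. What is needed here is a version without
general position.

In this section and the next three, $K$ is an arc with no proper
quadrisecant, and $p\in K$ is the origin. We write $\hat x=x/|x|$ for the
direction of $x$. Call a side of $p$ in $K$ \emph{straight} if it begins
with a line segment. To study $K$ near $p$, we shorten it so that each
straight side is a segment whose line meets $K$ in a connected set. This is
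possible because such a line has at most two other components.

A \emph{piece} is a component of the intersection of $K$ with an open ray
from $p$. It is a point or a segment, and a ray contains at most two
pieces. A piece is \emph{interior} if it contains no endpoint of $K$.

\begin{definition}
A \emph{crossing} is a pair $(b,c)$ of points in different interior pieces
with $\hat b=\hat c$ and $|b|>|c|$. The crossings form a locally compact
set $\cC\subset K\times K$. The \emph{index} of a compact open subset of
$\cC$ is the local intersection number, along that subset, of the map
$(b,c)\mapsto(\hat b,\hat c)$ with the diagonal of $S^2\times S^2$.
\end{definition}

Collapsing each piece to a point does not affect components or indices.
After this collapse, a crossing is determined by $b$, by $c$, or by its
direction, and no piece occurs both as a $b$ and as a $c$. It follows that
each component of $\cC$ is a point or an \emph{overlap}, the graph of a
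homeomorphism between two disjoint intervals. An overlap need not be
compact.

Call a compact component of $\cC$ \emph{essential} if each of its
neighborhoods in $K\times K$ contains a closed disk $D$ such that
$\partial D$ misses $\cC$ and $D\cap\cC$ has non-zero index. Recall that a
compact planar set with connected complement has arbitrarily small
neighborhoods that are finite disjoint unions of disks. A compact open
subset of $\cC$ has connected complement, since it meets each line
$\{b\}\times K$ in a connected set. Thus, by additivity, \emph{if there is
no essential component then all indices vanish}.

\begin{definition}
Let $U$ be a ball containing $p$, let $D$ be a disk, and put
$B=D\times[-r,r]$. A map $F:B\to U$ is a \emph{wall} at $p$ if:
\begin{enumerate}
\item The set $Z=F^{-1}(K)$ meets each vertical segment
$\{w\}\times[-r,r]$ in a connected, possibly empty, \emph{slice} which
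contains neither end of the segment.
\item $p\notin F(\partial B)$, and the degree $d$ of $F$ at $p$ is non-zero.
\end{enumerate}
The wall is \emph{upright} in linear coordinates $(y,z)\in\R^2\times\R$ if
each $F(w,\cdot)$ is a line segment parameterized by $z$ with $|dy/dz|<1$,
and those segments which pass through $p$ meet $K$ only at $p$.
\end{definition}

Let $B^+$ (respectively $B^-$) be the set of points of $B$ which can be
joined vertically to the top (respectively bottom) face without meeting
$Z$. These sets are open and contractible, and their union is $B-Z$.

\begin{lemma}\label{walls}
If $\cC$ has an essential component $C$, then there are walls at $p$ in
every ball about $p$. If the directions of $C$ lie in a plane through $p$,
these walls can all be taken upright in the same coordinates.
\end{lemma}

\begin{proof}
For $(b,c)\in C$, the line $bc$ meets $K$ in exactly three components:
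$\{p\}$ and the pieces of $c$ and $b$. Take $r$ small, and less than every
such $|c|$. Let $D$ be a disk of non-zero index very close to $C$. For
$(b,c)\in D$, orient the line from $c$ to $b$, and let $F(b,c,t)$ be its
point at signed distance $t$ from its point nearest to $p$. The ends of
these segments miss $K$, while $b$ and $c$ lie beyond them in two different
components of the intersection of the line with $K$. Only one more
component is allowed, which gives (1).

We have $F^{-1}(p)=(D\cap\cC)\times\{0\}$. The component of $\hat b-\hat c$
perpendicular to the line is $(1/|b|-1/|c|)F(b,c,0)$. So the degree equals
the index up to sign, which gives (2).

The directions of $C$ form a continuum with no antipodal pair, since such a
pair would give five components on a line. If they lie in a great circle,
they therefore lie in an open hemisphere. We can then choose coordinates
with $|dy/dz|<1$ on and near $C$, and parameterize the lines by $z$.
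\end{proof}

Call $p$ \emph{exceptional} if $\cC$ has a compact component whose
directions do not lie in a plane through $p$.

\begin{lemma}\label{countable}
Only countably many points of the original arc $K$ are exceptional.
\end{lemma}

\begin{proof}
Fix a countable dense family of subarcs. Let $p$ be exceptional, with
component $C$. Choose an arc $I$ of the family, inside the first projection
of $C$, such that $I\cup\{p\}$ is not planar. Choose an arc $J$ of the
family slightly larger than the second projection of $C$. For each $b\in I$
the set $J(b)=J\cap\overline{pb}$ is then non-empty and lies in a single
component of the intersection of $K$ with the line $pb$, which contains
neither $p$ nor $b$. In particular $J(b)$ is connected.

Suppose that uncountably many points are exceptional. Then there are
distinct ones $p_n\to p$ with the same $I$ and $J$. An exceptional point is
not interior to a line segment in $K$, so we may assume that no segment
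$\overline{pp_n}$ lies in $K$. Put $J_n(b)=J\cap\overline{p_nb}$. This set
is disjoint from $J(b)$, since a common point would form a proper
quadrisecant with $p$, $p_n$ and $b$. Both sets are upper semicontinuous in
$b$, and $I$ is connected. After passing to a subsequence and orienting
$J$, we may therefore assume that $J_n(b)$ always comes after $J(b)$.

Let $J'$ be the subarc $\bigcup_b J(b)$, and let $\Pi_n$ be a plane through
$p$, $p_n$ and the first point of $J'$. Given $x\in J'$, let $c$ be the
last point of $J'\cap\Pi_n$ not after $x$, say $c\in J(b)$. Then $b$, and
hence $J_n(b)$, lies in $\Pi_n$. By the choice of $c$, the point $x$ lies
between $c$ and $J_n(b)$. As $n\to\infty$, the sets $J_n(b)$ approach
$J(b)$, and by compactness the directions of the subarc between them have
diameter tending to zero uniformly in $b$. Thus $J'$ lies in a limit of the
planes $\Pi_n$. So does $I$, a contradiction.
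\end{proof}

\section{Points without essential crossings}

When all indices vanish, we can pull the strands apart on any compact part
of $K-p$. We define the pieces and crossings of such a part in the same way
as those of $K$.

\begin{lemma}\label{resolve}
Suppose that all indices vanish, and let $K_2$ be the complement in $K$ of
a small connected open neighborhood of $p$. There is a homeomorphism of
$\R^3$, preserving each sphere centered at $p$, which carries each piece of
$K_2$ into a ray. It keeps pieces on different rays on different rays, and
it sends distinct interior pieces of $K_2$ to different rays.
\end{lemma}

\begin{proof}
We work in $S^2\times[0,\infty]$ and use two moves. Each preserves radii,
keeps pieces radial, brings no new pair of pieces onto a common ray, and
keeps all indices zero.

\step{Opening an overlap.}
The interior of an overlap projects to an open arc in $S^2$. Over a thin
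neighborhood of this arc, pinched at its ends, $K_2$ consists only of the
two overlapping strands. Push the outer strand slightly to one side. This
move can be arbitrarily small, and it removes the overlap except for its
endpoints in $\cC$, if there are any.

We must choose the side. If $e$ is such an endpoint, all small compact open
neighborhoods of $e$ now have the same index $\iota(e)$, because compact
open sets avoiding the endpoints have index zero. Take a small disk about
the direction of $e$ whose boundary misses the directions of the nearby
crossings, and follow the two strands through $e$ until they reach that
boundary. Two paths across a disk have intersection number $0$ or $\pm1$,
so $|\iota(e)|\le1$ for either side. The values for the two sides differ by
$1$, so one side gives $\iota(e)=0$. If there is a second endpoint $e'$,
then $\iota(e')=-\iota(e)$ by homotopy invariance.

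\step{Clearing a disk.}
Let $O\subset S^2$ be a closed disk over which $K_2$ has only interior
pieces. Suppose that a sphere centered at $p$ splits the part of $K_2$ over
$O$ into an outer and an inner part, whose projections $A$ and $A'$ do not
meet on $\partial O$. We find a homeomorphism $\phi$ of $O$, fixed on the
boundary, with $\phi(A)\cap A'=\emptyset$.

Cover $A\cap\partial O$ and $A'\cap\partial O$ by finitely many disjoint
closed arcs of $\partial O$, each meeting just one of the two sets, and
adjoin each arc to that set. Each set now consists of these arcs and of
projected subarcs of $K_2$ with ends on them, all but finitely many of
which are tiny. Hence two boundary arcs in the same component are joined by
a finite chain of boundary arcs and projected subarcs.

Suppose that a path of this kind in $A$ and another in $A'$ had linked
endpoints on $\partial O$. Their intersection number would be $\pm1$. But
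each corner of either path lies on $\partial O$ or is a direction already
shared by two pieces, so it misses the other path. The intersection number
is thus a signed sum of indices, and is zero.

Group the boundary arcs into blocks according to the components of $A$ and
of $A'$. We have shown that no two blocks are linked. So there is a finite
system of disjoint chords of $O$ which separates the blocks from each other
and splits none of them. No component of $A$ separates the ends of a chord,
so the system can be realized by disjoint arcs missing $A$. Likewise it can
be realized by disjoint arcs missing $A'$. A homeomorphism taking the first
realization to the second is the required $\phi$.

Apply $\phi$ outside the sphere and the identity inside it, interpolating
by the Alexander isotopy in a thin shell. This removes the crossings
between the two parts.

\step{Iteration.}
Let $Q$ be a compact set of crossings and let $\epsilon>0$. Call a compact
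set of crossings \emph{small} if its directions have diameter less than
$\epsilon$ and a sphere centered at $p$ separates its $b$'s from its $c$'s.
Overlaps occupy disjoint intervals of $K_2$, so all but finitely many
components meeting $Q$ are small. Open the others. What remains of $Q$ is
covered by finitely many disjoint small compact open sets. Their directions
form a compact set whose components are points and arcs, and which
therefore does not separate $S^2$. Cover it by disjoint disks very close to
it, and clear each disk.

Thus we can remove $Q$ by an arbitrarily small homeomorphism. Do this for a
compact exhaustion of the crossings. If the successive homeomorphisms are
small enough, their compositions converge to a homeomorphism, and pieces on
different rays at any stage remain so in the limit.
\end{proof}

\begin{lemma}\label{nocrossing}
If $\cC$ has no essential component, then $K$ is 1-ALG at $p$.
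\end{lemma}

\begin{proof}
Choose a subarc $K'$ which is a neighborhood of $p$ in $K$ and which, on
each non-straight side, stops before the last piece of $K$. Let $U$ be any
ball centered at $p$ with $K\cap U\subset K'$, and rescale it to radius
$1$. Choose a subarc neighborhood $A\subset U$ of $p$, and a ball $O$
centered at $p$ with $K\cap O\subset A$. Let $\Gamma$ be a wedge of two
loops in $O-K$. We show that the loops commute in $U-K$.

By a \emph{tail} we mean the complement in $K'$ of a connected open
neighborhood of $p$. Let $r_0$ be the distance from $p$ to $\Gamma$, and
let $K_0$ be a tail containing all points of $K'$ with $|x|\ge r_0$. Choose
$r_1>0$ less than both $r_0$ and the distance from $p$ to $K_0$. Let
$K_1\supset K_0$ be a tail containing all points of $K'$ with
$|x|\ge r_1$.

Apply Lemma~\ref{resolve} with $K_2$ reaching so close to $p$ that, on
non-straight sides, $K_1$ meets only interior pieces of $K_2$. Afterwards
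the components of $K_1$ project to disjoint arcs or points
$\alpha_i\subset S^2$, with connected point preimages. In the shell
$r_1<|x|<1$, the arc $K$ lies in the curtains $\alpha_i\times(r_1,1)$. There
are at most two of these, so their complement in the shell has cyclic
fundamental group. It suffices to move $\Gamma$ off the curtains.

By the Schoenflies theorem we may assume that $\Gamma$ crosses the
two-dimensional curtains at finitely many points and misses the others. The
ray through such a point meets $K_1$ in one piece.

If the piece is farther from $p$ than the point, it lies in $K_0$. Go
inward to a radius just above $r_1$, and then along $\alpha_i$ to the end
corresponding to an endpoint of $K'$, passing under $K_0$. If the piece is
nearer to $p$, it lies in $A$. Go outward to a radius just below $1$, and
then along $\alpha_i$ to its other end, passing over $A$. In both cases we
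get a path in the curtain which misses $K$ and reaches its edge. A finger
move along this path removes the intersection point.
\end{proof}

\section{Points with upright walls}

Taming a curve by means of a singular model of its neighborhood is an old
idea; see \cite{Gillman,Cannon}. Here the preimage of $K$ under a wall can
be very complicated, and we do not try to simplify it. Instead we use the
transfer to compare the local group with a free module.

\begin{lemma}\label{upright}
If every ball about $p$ contains a wall at $p$ which is upright in fixed
coordinates, then $K$ is 1-ALG at $p$.
\end{lemma}

\begin{proof}
Let $U$ be a ball about $p$ containing no endpoint of $K$ except possibly
$p$, and let $F$ be an upright wall in $U$. Fix a homomorphism
$\pi_1(U-K)\to G$; it will be the identity until the last step. Put
$R=\Q G$, and let $\omega$ be its augmentation ideal. We regard $R$-modules
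as local systems, and denote reduction modulo $\omega$ by a bar.

\step{The region.}
Consider the truncated cone
\[
V=\{(y,z): |y|-\epsilon<z\le a\},
\]
with $a\ge0$ and $\epsilon>0$ so small that $\overline V$ lies in $U$ and
misses $F(\partial B)$. A segment of the wall which enters $V$ stays in $V$
until it reaches the top face $z=a$. Let $P$ be the component of $K\cap V$
containing $p$. There are two cases.

(A) No side of $p$ begins with a subarc in the cone $|y|\le z$. We take
$a>0$. For small $\epsilon$, the component $P$ misses the top face. Put
$P^+=P$. If the same condition holds for the opposite cone, we reverse $z$
and are in this case.

(B) One side begins in the cone $|y|\le z$ and the other in the opposite
cone. We take $a=0$. For small $\epsilon$, the arc $K$ meets the top face
only at $p$, and $P$ is a half-open arc ending at $p$. Put
$P^+=P\cup(K\cap\{z>0\})$.

In both cases $P^+$ is open in $K$. Put $X=V-K$ and $Y=F^{-1}(X)$. These are
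manifolds whose boundaries lie at height $a$, and $F$ restricts to a proper
map $f:Y\to X$ of degree $d$.

\step{A free module.}
Let $\Sigma\subset D$ be the open set of those $w$ whose slice, possibly
empty, maps into $P^+$. Let $Y'$ be the part of $Y$ over $\Sigma$. Let
$S\subset Y$ consist of the points lying vertically below a point of
$F^{-1}(P)$. Then $S$ is closed in $Y$. Because slices are connected,
$S\subset Y'\cap B^-$, and $Y'-S$ retracts vertically onto $\partial Y'$.
Every local system is trivial on the contractible set $B^-$. Hence, if we
put
\[
\bar M=H_1(Y',\partial Y'),\qquad M=R\otimes_{\Q}\bar M,
\]
excision gives isomorphisms, natural in the $R$-module $\Lambda$,
\[
H^1(Y',\partial Y';\Lambda)\cong H^1(Y,Y-S;\Lambda)\cong\Hom_R(M,\Lambda).
\]
The identity of $M$ thus defines a class $u\in H^1(Y,\partial Y;M)$. Put
$v=f_!u\in H^1(X,\partial X;M)$.

The wall segments through $p$ meet $K$ only at $p$. So there is a ball $O$
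about $p$ whose preimage lies over $\Sigma$; in case (A) we take
$O\subset V$. Let $c$ be a class on $X$ whose pull-back to $Y'$ is
represented by $\phi:M\to\Lambda$. The formula $f_!f^*=d$ over $X\cap O$
gives
\begin{equation}\label{transfer}
dc=\phi_*v\quad\text{on }X\cap O.
\end{equation}
Here $c$ may be absolute or relative in case (A). In case (B), both $c$ and
the equation are relative to $\partial X$. In particular, let $e:M\to M$
represent the pull-back of $v$ itself. Then
\begin{equation}\label{eigen}
(d-e)_*v=0\quad\text{on }X\cap O.
\end{equation}

\step{The reduction of $e$.}
The map $\bar e$ is the composite of
$f_*:\bar M\to H_1(X,\partial X)$ with $\bar v$. The part of $F^{-1}(V)$ over
$\Sigma$ retracts vertically onto its top and maps into $X\cup P$. So the
image of $f_*$ dies when $P$ is put back, and by duality it comes from
$H^1_c(P)$. If $P$ is half-open, this group vanishes and $\bar e=0$.

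If $P$ is an open arc, we are in case (A), and $\partial Y'$ is a retract of
$Y'$. Each $m\in\bar M$ is then represented by a unique absolute class in
the kernel of the retraction. Its image in $H_1(X)$ is a multiple
$\lambda(m)[\mu]$ of the meridian $\mu$ of $P$. Thus
\begin{equation}\label{rankone}
\bar e(m)=\lambda(m)\,m_0,\qquad m_0=\bar v(\mu).
\end{equation}

\step{Case \textup{(B)}.}
Here $\bar e=0$, so $d-e$ is injective by Lemma~\ref{aspherical} and
Theorem~\ref{strebel}. The boundary of $X\cap O$ is a punctured disk,
with fundamental group $\langle\mu\rangle$ say. Relative classes on
$X\cap O$ are just derivations vanishing on $\mu$. So \eqref{eigen} shows
that $v$ vanishes there, and by \eqref{transfer} so does every class in
$H^1(X,\partial X;\Lambda)$. Apply this to the derivation
$g\mapsto(g-1)\langle\mu\rangle$ with values in $\Q[G/\langle\mu\rangle]$. It
follows that $\pi_1(X\cap O)$ maps into $\langle\mu\rangle\subset G$. The
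same argument applies to the upper half of a small ball. By van Kampen's
theorem, a small ball about $p$ has cyclic group in $U$.

\step{Case \textup{(A)}: the local group is free.}
The derivation $g\mapsto g-1$ defines a class in $H^1(U-K;\omega)$. Its
pull-back vanishes on the contractible set $B^+$, which contains
$\partial Y'$. So on $Y'$ it is represented by some $\rho:M\to\omega$. When
$P$ is open, the induced map $\bar M\to\omega/\omega^2=H_1(G)$ is
$m\mapsto\lambda(m)x$, where $x$ is the class of $\mu-1$.

Represent $v$ on $O-K$ by a derivation. Equations \eqref{eigen} and
\eqref{transfer} say that there are $m_1\in M$ and $\delta\in d+\omega$ such
that, for each $\gamma\in\pi_1(O-K)$ with image $g\in G$,
\begin{equation}\label{two}
(d-e)\,v(\gamma)=(g-1)m_1,\qquad \rho(v(\gamma))=(g-1)\delta .
\end{equation}

We claim that $(d-e,\rho):M\to M\oplus R$ is injective. If $P$ is
half-open, then $d-e$ is injective as before. Otherwise, linking number with
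the component of $K\cap U$ through $p$ defines $\lk:G\to\Z$ with
$\lk(\mu)=1$. By Theorem~\ref{strebel} for the kernel of $\lk$, it suffices
to prove injectivity after replacing $R$ by $\Q[t^{\pm1}]$. Over this ring
$\rho$ is divisible by $t-1$, and the quotient reduces to $\lambda$ at
$t=1$. If the kernel were non-zero, dividing an element of it by a power of
$t-1$ would give $0\ne m\in\bar M$ with $\bar e(m)=dm$ and $\lambda(m)=0$.
This contradicts \eqref{rankone} and proves the claim.

By \eqref{two}, $v(\gamma)=0$ whenever $g=1$. So $v$ descends to a
derivation on the group $H$ of $O$ in $U$, and $M$ is a free $\Q H$-module.
Take the tree of Theorem~\ref{tree}. On a vertex stabilizer we have
$v(g)=(g-1)m$ for some $m$, and hence $(g-1)(\delta-\rho(m))=0$. The element
$\delta-\rho(m)$ has augmentation $d\ne0$, and $G$ is torsion-free, so
$g=1$. Thus $H$ acts freely on a tree, and is free.

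\step{Case \textup{(A)}: the local group is cyclic.}
Repeat the construction in a ball $U'\subset O$, this time with the
homomorphism $\pi_1(U'-K)\to G=H$. We obtain \eqref{two} on a still smaller
ball. Since $G$ is now free, Magnus's theorem \cite[Ch.~5]{MKS} applies:
$\bigcap\omega^n=0$, the graded ring $\bigoplus\omega^n/\omega^{n+1}$ is the
tensor algebra on $H_1(G)$, and the leading term of $g-1$ is a Lie
polynomial.

Suppose that $\gamma$ has image $g\ne1$. Let $n$ and $k$ be the orders of
$g-1$ and $v(\gamma)$ in the $\omega$-adic filtration. The second equation
in \eqref{two} shows that $v(\gamma)\ne0$ and $n\ge k+1$. The first then
shows that the leading term $v_k$ of $v(\gamma)$ satisfies
$dv_k=(1\otimes\bar e)v_k$. If $P$ is half-open this is impossible, so the
local group is trivial.

If $P$ is open, \eqref{rankone} shows that $w=(1\otimes\lambda)v_k$ is
non-zero. Also $x\ne0$, because $\lk$ is defined on $H$. By the second
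equation, the leading term of $g-1$ is $wx/d$. Choose an ordered basis of
$H_1(G)$ with $x$ as its least letter. The least word in a non-zero
homogeneous Lie polynomial is a Lyndon word \cite[Theorem 5.1]{Reutenauer},
and a Lyndon word of length at least two cannot end in the least letter.
Hence $n=1$, and the class of $g$ in $H_1(G)$ is a non-zero multiple of $x$.
So $\lk(g)\ne0$. Thus $\lk$ is injective on the group of the smaller ball in
$U$, and this group is cyclic.
\end{proof}

\section{Isolated points}

At an exceptional point the lines of a wall may have no common upward
direction. Such points are countable, so it will be enough to treat an
isolated one. Note that a wall in a small ball is also a wall for the
original, unshortened arc.

\begin{lemma}\label{isolated}
Let $U$ be a ball containing $p$ but not $K$. Suppose that $K$ is abelian
in $U$ at all points of $K-p$ near $p$, and that there are walls at $p$ in
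arbitrarily small balls. Then $K$ is abelian at $p$ in $U$.
\end{lemma}

\begin{proof}
Put $X=U-K$. All groups of open sets are taken in $U$.

\step{Neighborhoods.}
Let $A$ be a short subarc neighborhood of $p$. Cover each side of $p$ in $A$
by a chain of connected open sets $\Omega_1,\Omega_2,\dots$ converging to
$p$, whose closures miss $p$. We arrange that consecutive sets meet along
$K$ and lie in a common cyclic neighborhood, and that all other pairs are
disjoint. Let $E$ be the union of all these sets, and $E_j$ the union of
those of index at least $j$.

The sets $\Omega_i\cup\Omega_{i+1}$ and $\Omega_{i+1}$ have the same group.
So a path in $E-K$ with ends in $E_j$ can be pushed, within $X$, out of
$\Omega_1$, then out of $\Omega_2$, and so on into $E_j$. In particular each
component of $E$ has cyclic group.

Let $O_m$ be the ball of radius $1/m$ about $p$, and let $H_m$ be the group
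of $N_m=O_m\cup E$. These groups decrease with $m$. Taking $N'=O_m\cup E_j$
for suitable $j$, we see:
\begin{itemize}
\item[($*$)] Given a neighborhood of $p$, for all large $m$ it contains a
connected open set $N'$ with $p\in N'\subset N_m$ such that $\pi_1(N'-K)$
maps onto $H_m$.
\end{itemize}
Let $X_m\to X$ be the cover corresponding to $H_m$. We identify $N_m-K$
with its preferred lift.

\step{Normalizing the wall.}
Take a wall $F$ with $F(B)\cap K\subset A$, and let $T\subset D$ be the
projection of $Z$. The slices over $\partial D$ map into $E$. So we can
cover $T\cap\partial D$ by finitely many arcs or points
$Q_i\subset\partial D$, with disjoint interiors and with ends in $T$, such
that the slices over $Q_i$ lie inside a rectangle
$Q_i\times J_i\subset F^{-1}(E)$. Let $Z^+$ be the union of $Z$ and these
rectangles, and let $T^+$ be its projection. The slices of $Z^+$ are still
connected.

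The set $T^+\cap\partial D$ has finitely many components. It is not empty,
since otherwise the degree of $F$ would be constant along $K$, and it is
zero outside $U$. We may assume that it lies in a single component $T_0$ of
$T^+$. For otherwise an arc in $D-T^+$ separates two of its components. We
cut $D$ along this arc, keep a part of non-zero degree, and repeat.

Fix $m$. Since $F(Z^+)\subset N_m$, a partition of unity gives a connected
open neighborhood $\Sigma$ of $T_0$, and two continuous functions on
$\Sigma$, such that the region between their graphs maps into $N_m$ and
contains in its interior the part of $Z$ over $\Sigma$. Lift this region,
minus $Z$, into $N_m-K\subset X_m$. Extend the lift vertically, and then
over the top and bottom faces of $B$.

The compact set $T^+-\Sigma$ lies in an open and closed subset of $T^+$
disjoint from $T_0$, and hence from $\partial D$. It is therefore covered by
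finitely many disjoint disks which miss $T_0$ and whose boundaries miss
$T^+$. For each such disk $D'$, the boundary of $D'\times[-r,r]$ maps into
$X$. As $\pi_2(X)=0$, we can redefine $F$ inside it so as to miss $K$. This
gives a wall $F_m$, equal to $F$ on $\partial B$. Its set $Z_m=F_m^{-1}(K)$
projects onto a set $T_m\subset\Sigma$.

The lifts of the top and bottom faces extend over the two contractible sets
$B^\pm$ for $F_m$. These extensions agree on the intersection, because each
component of $D-T_m$ contains points of $\Sigma$ outside the disks $D'$. So
$F_m$ lifts to a proper map $B-Z_m\to X_m$, and the lift takes points near
$Z_m$ into $N_m-K$.

\step{The Betti number.}
Fix $k$ so large that ($*$) gives a set $N'\subset N_k$ missing
$F(\partial B)$. Put $H=H_k$. For $m\ge k$, project the lift of $F_m$ to
$X_k$. Over $N'-K\subset X_k$ this map has degree $d$, as one sees by
counting preimages of a point near $p$. It factors through a connected
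cover of $N'-K$ with $[H:H_m]$ sheets. Hence this index is finite, and
$H_1(H_m)\to H_1(H)$ is onto. For large $m$, ($*$) shows that the image of
this map is spanned by a meridian of $O_k-K$. Therefore $b_1(H)\le1$.

\step{Finite generation.}
Let $f:B-Z_k\to X_k$ be the lift of $F_k$. Form the graph $\Gamma$ with two
vertices, corresponding to $B^\pm$, and with one edge joining them for each
component of $D-T_k$. By van Kampen's theorem there is a map
$B-Z_k\to\Gamma$ inducing an isomorphism on $\pi_1$. It takes
$\partial B-Z_k$ to the subgraph $\Gamma_0$ consisting of both vertices and
the edges for components that meet $\partial D$. Local systems on $B-Z_k$
descend to $\Gamma$.

Let $H_\partial\subset H$ be the image of $\pi_1(\Gamma_0)$. This group is
finitely generated. Indeed, the edge of $\Gamma_0$ is constant along each of
the finitely many components of $\partial D-T^+$, and the loops formed by
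pairs of edges over one $Q_i$ map into a single cyclic group, since
$Q_i\times J_i$ maps into $E$.

Let $M$ be the free $\Q H$-module on the edges outside $\Gamma_0$, so that
$H^1(\Gamma,\Gamma_0;\Lambda)=\Hom_{\Q H}(M,\Lambda)$. Pull back the identity
of $M$ to a class on $B-Z_k$ relative to its boundary, and apply $f_!$. We
get a class on $X_k$, represented by a derivation $v:H\to M$.

Let $\Lambda$ be the kernel of the augmentation $\Q[H/H_\partial]\to\Q$. The
derivation $c(g)=(g-1)H_\partial$ with values in $\Lambda$ vanishes on
$H_\partial$, so $f^*c$ is represented by some $\phi:M\to\Lambda$. Over
$N'-K$ the transfer formula gives $dc=\phi_*v$. Since $\pi_1(N'-K)$ maps
onto $H$, this means that
\[
\phi(v(g))=(g-1)\eta\qquad(g\in H)
\]
for some $\eta\in\Q[H/H_\partial]$ of augmentation $d$.

Take the tree of Theorem~\ref{tree}. A vertex stabilizer $H'$ fixes an
element $\eta-\phi(m)$ of augmentation $d\ne0$, and so has a finite orbit on
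$H/H_\partial$. Its intersection with some conjugate of $H_\partial$
therefore has finite index in $H'$. That intersection is a free factor of
the conjugate, because edge stabilizers are trivial. So $H'$ is finitely
generated, and if it is non-trivial then $b_1(H')\ge1$ by
Lemma~\ref{aspherical}. Now $H$ is the free product of a free group and one
stabilizer for each orbit of vertices. Since $b_1(H)\le1$, at most one of
these factors is non-trivial, and $H$ is finitely generated.

\step{The core.}
Let $C$ be a core of $X_k$. Its boundary components have genus at most $1$.
For a small ball $O$ about $p$, the lift of $O-K$ misses $C$, so it lies in
the closure $W$ of one component of $X_k-C$. The universal cover of $X_k$ is
simply connected and the preimage of $C$ in it is connected. Hence each
component of the preimage of $W$ meets the preimage of $C$ in a single
surface. It follows that the image of $\pi_1(W)$ in $H$ is carried by one
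component of $\partial C$. The group of $O$ is therefore abelian.
\end{proof}

\section{Arbitrary arcs, knots and links}

\begin{proof}[Proof of Theorem~\ref{arcs}]
Let $K$ have no proper quadrisecant. If $K$ is wild, then by
Theorem~\ref{alg} there is a ball $U$, not containing $K$, for which the set
$W$ of points where $K$ is not abelian in $U$ is non-empty. This set is
closed in $U$.

At each point of $W$ there is an essential component of crossings, by
Lemma~\ref{nocrossing}. Its directions are not planar, by
Lemmas~\ref{walls} and~\ref{upright}. So every point of $W$ is exceptional,
and $W$ is countable by Lemma~\ref{countable}. By Baire's theorem $W$ has an
isolated point. Lemma~\ref{walls} provides walls at this point, and
Lemma~\ref{isolated} shows that it is not in $W$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{many} and Theorem~\ref{links}]
Let $p$ be a wild point of an arc or link $L$. Every subarc neighborhood $K$
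of $p$ is wild, so it has a proper quadrisecant. If $K$ is short, a line
segment in $L$ joining two points of $K$ lies in $K$, so the quadrisecant is
also proper for $L$. Letting $K$ shrink gives infinitely many. This proves
the corollary, and the theorem for wild links. For tame links the theorem is
Theorem~\ref{tame}.
\end{proof}

Corollary~\ref{many} cannot be improved by counting lines:

\begin{theorem}\label{example}
There is a wild arc which only one line meets in more than three points.
\end{theorem}

\begin{proof}
Let $\ell$ be the $z$-axis, and call a half-plane bounded by $\ell$ a
\emph{page}. In five equally spaced pages, taken in cyclic order, draw
semicircles whose ends are on $\ell$ at heights
\[
(0,2),\quad(1,3),\quad(2,4),\quad(3,5),\quad(4,1).
\]
They form an arc $A$ which, completed along $\ell$ through infinity, is the
standard arc presentation of the trefoil.

Start with a segment of $\ell$, and replace disjoint short intervals
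converging to an interior point by copies $A_k$ of $A$. The copy $A_k$ is
rotated by an angle $\theta_k$, and scaled horizontally by $r_k$ and
vertically by $\epsilon_k\le r_k$, where $r_k\to0$. This infinite sum of
trefoils is wild \cite{FA,FH}. We choose the angles so that no two of the
pages used are coplanar. Then any other line coplanar with $\ell$ meets the
arc at most three times. A line skew to $\ell$ meets only the pages in an
open half-turn, so it meets each $A_k$ at most three times.

We choose the parameters inductively so that no skew line contains four
points of $A_1\cup\dots\cup A_k$. On a skew line which is not horizontal,
the cross-ratio of the heights of four points equals that of the planes of
their pages, and is not $0$, $1$ or $\infty$. Let $q$ be the point of $\ell$
at which $A_k$ is to be placed, outside the height ranges of the older
copies. Consider the finitely many cross-ratios formed from $q$ and the
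points where older copies meet $\ell$, or from $0,\dots,5$ and $\infty$.
Choose $\theta_k$ so that none of them is the cross-ratio of three old pages
and one new page, or of one old page and three new pages.

Suppose that there are skew lines through at least two old points and at
least one new point for arbitrarily small $r_k$. A limit line passes through
$q$ and meets the old curves of two different pages, so it is $\ell$. The
old points converge to points of $\ell$, at most two to the same one. The
cross-ratio of the heights then tends to a degenerate or an excluded value,
which is impossible.

Now fix a small $r_k$, and suppose that there are skew lines through three
new points and one old point for arbitrarily small $\epsilon_k$. Stretch
heights about $q$ by $1/\epsilon_k$. The old point goes vertically to
infinity, so a limit line is vertical. It meets the curves of three
different pages, so it is $\ell$. Again the cross-ratio tends to a
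degenerate or an excluded value. Thus small $r_k$, followed by small
$\epsilon_k$, completes the induction.
\end{proof}

\section{Open questions}

Our argument uses the absence of all proper quadrisecants, so it does not
control the order of the four points along the curve. In particular, we have
not extended Theorem~\ref{denne} to wild knots.

\begin{question}
Does every wild knot have an alternating quadrisecant, that is, one ordered
as in Theorem~\ref{denne}?
\end{question}

We also used the connectedness of $K$, both to build walls and to fill in
spheres.

\begin{question}
Does every wild Cantor set in $\R^3$ have four collinear points?
\end{question}

\end{document}
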